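\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{dfn}{\begin{trivlist}\item[]{\bf Definition}\em }{\end{trivlist}}
\newenvironment{exm}{\begin{trivlist}\item[]{\bf Example} }{\end{trivlist}}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\H{\mathrm{H}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\fS{\mathfrak{S}}
\def\fA{\mathfrak{A}}
\def\fV{\mathfrak{V}}
\def\fa{\mathfrak{a}}
\def\fu{\mathfrak{u}}
\def\sgn{\mathrm{sgn}}
\def\std{\mathrm{std}}

\begin{document}

\title{Holonomy of torus fibrations over projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider compact K\"ahler manifolds with trivial canonical bundles that are fibred by $g$-dimensional complex tori over $\P^n$. For every $n$ and every $g\leq n+1$ we determine exactly which restricted holonomy groups occur, assuming neither flatness nor a section. When $g=n\geq 3$ they are $\SU(n),\ldots,\SU(2n)$ and $\Sp(n)$. For fibrations with a section we give the answer for all $n$ and $g$. In general, the only groups with more than one simple factor that can occur are $\SU(2)^n$ and $\SU(3)^n$, and both do occur for large $g$.
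\end{abstract}

\section{Introduction}

An irreducible holomorphic symplectic manifold of dimension $2n$ carries Ricci-flat metrics with holonomy $\Sp(n)$. Suppose it is projective and has a non-trivial fibration. Then the generic fibre is an abelian $n$-fold by Matsushita~\cite{mat99}, and the base, if smooth, is $\P^n$ by Hwang~\cite{hwang}.

Which other manifolds with trivial canonical bundles have such fibrations? Sawon~\cite{sawon} answered this for four-folds fibred by abelian surfaces over $\P^2$. Of the six possible restricted holonomy groups, five occur and $\SU(2)\times\SU(2)$ does not. In higher dimensions the candidates are all products of groups $\SU(m)$ and $\Sp(k)$ that fit in the given dimension. We show that very few of them survive.

By a {\em fibration of type $(n,g)$} we mean a compact K\"ahler manifold $X$ with trivial canonical bundle and a map $\pi:X\to\P^n$ whose generic fibre is a complex torus of dimension $g$ (see Section~2). Holonomy always means restricted holonomy.

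\begin{thm}
\label{main1}
Let $n\geq 1$ and $1\leq g\leq n+1$. The holonomy groups of fibrations of type $(n,g)$ are precisely
\begin{enumerate}
\item $\SU(m)$, for $n+1\leq m\leq n+g$,
\item $\SU(n)$, if $g\geq 2$,
\item $\Sp(n)$, if $g\geq n$,
\item the trivial group, if $n\leq 2$ and $g\geq 2$,
\item $\SU(2)\times\SU(2)$, if $(n,g)=(2,3)$.
\end{enumerate}
In particular, for $n\geq 3$ the holonomy groups of $2n$-folds fibred by abelian $n$-folds over $\P^n$ are precisely $\SU(n),\SU(n+1),\ldots,\SU(2n)$ and $\Sp(n)$.
\end{thm}

The case $(n,g)=(2,2)$ is Theorem~1 of~\cite{sawon}. All of our examples are projective. When the fibre dimension is unrestricted we have the following.

\begin{thm}
\label{main2}
For any $n$ and $g$, the holonomy group of a fibration of type $(n,g)$ is one of
$$\{1\},\qquad \SU(m)\mbox{ with }m\geq n,\qquad \Sp(n),\qquad \SU(2)^n,\qquad \SU(3)^n.$$
For fixed $n$, each of these occurs for all large $g$, except possibly $\SU(m)$ with $m>2n+1$. These exceptional groups do not occur when $n=1$.
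\end{thm}

The standing assumptions of~\cite{sawon} are that $\pi$ is flat and has a section. Under a weaker assumption, the classification is complete in all dimensions.

\begin{thm}
\label{main3}
For any $n$ and $g$, the holonomy groups of fibrations of type $(n,g)$ with no multiple fibres in codimension one are precisely
\begin{enumerate}
\item $\SU(m)$, for $n+1\leq m\leq\min(n+g,2n+1)$,
\item $\Sp(n)$, if $g\geq n$.
\end{enumerate}
Each is realized by a flat fibration with a section. In the first case
$$R^1\pi_*\O_X\cong\O^{\oplus(n+g-m)}\oplus\O(-d_1)\oplus\cdots\oplus\O(-d_{m-n}),$$
where $d_j\geq 1$ and $\sum d_j=n+1$, and every such partition occurs.
\end{thm}

It follows that the four-folds of~\cite{sawon} with holonomy $\{1\}$ and $\SU(2)$ have no sections. It also follows that the bundle $\O(-2)^{\oplus 2}$, left open in Section~7 of that paper, does not arise.

We have not been able to decide whether $\SU(m)$ with $m>2n+1$ ever occurs. An example would need $n\geq 2$, $g\geq n+2$, and multiple fibres in codimension one. Outside the range of Theorem~\ref{main1}, we also do not determine the least $g$ for which $\{1\}$, $\SU(2)^n$, or $\SU(3)^n$ occurs.

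Section~2 divides fibrations into three classes, using the Stein factorization considered in~\cite{sawon}. Sections~3 to~6 give restrictions and examples in each class, and the theorems are deduced in Section~7.

One step is that a Calabi-Yau manifold fibred by abelian varieties over $\P^1$ has dimension at most three (Proposition~\ref{line}). Zhang and Zuo~\cite{zz} proved this for semistable fibrations, and gave a bound depending on the base for certain semistable fibrations over other bases. We need it for arbitrary singular fibres, including multiple ones. Our use of roots of $\pi^*\O(1)$, Koll\'ar's vanishing theorem, and Horrocks' criterion follows Kim, Oguiso, and Shinder~\cite{kos}, who study multiple fibres of Lagrangian and Calabi-Yau fibrations. For trivial holonomy we rely on the classification of smooth quotients of tori by Auffarth and Lucchini Arteche~\cite{ala1,ala2}. The complementary question of boundedness in a fixed dimension is treated by Engel, Filipazzi, Greer, Mauri, and Svaldi~\cite{efgms}.

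\section{Manifolds with trivial canonical bundles}

\subsection{Holonomy classification}

\begin{dfn}
Let $n,g\geq 1$. A fibration of type $(n,g)$ is a surjective holomorphic map $\pi:X\to\P^n$ with connected fibres, where $X$ is a compact K\"ahler manifold with $K_X\cong\O_X$ and the generic fibre is a complex torus of dimension $g$.

A map to a smooth base has no multiple fibres in codimension one if, for each prime divisor $D$ in the base, the components of the pull-back of $D$ that dominate $D$ have multiplicities with greatest common divisor one.
\end{dfn}

A fibration with a section has no multiple fibres in codimension one. Taking the product of $X$ with an elliptic curve raises $g$ by one and does not change the holonomy.

By the decomposition theorem~\cite{beauville1,beauville2}, $X$ has a finite unramified Galois cover
$$\tilde X=T\times Y_1\times\cdots\times Y_r,$$
where $T$ is a torus and each $Y_i$ is simply connected and of one of two kinds.
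\begin{itemize}
\item A {\em Calabi-Yau manifold} of dimension $m\geq 2$ has holonomy $\SU(m)$ and $h^p(\O)=0$ for $0<p<m$. It is projective if $m\geq 3$. We include K3 surfaces here.
\item An {\em irreducible holomorphic symplectic manifold} of dimension $2k\geq 4$ has holonomy $\Sp(k)$ and a holomorphic symplectic form, which spans $\H^0(\Omega^2)$.
\end{itemize}
The holonomy of $X$ is the product of the holonomy groups of the $Y_i$. Each element of the covering group $\Gamma$ is the product of an automorphism of $T$ and isomorphisms permuting the $Y_i$. After dividing by them, we may assume that $\Gamma$ contains no non-trivial elements of the form $(\mbox{translation},\mathrm{id})$. Since $K_X$ is trivial, $\Gamma$ preserves the holomorphic volume form of $\tilde X$.

\subsection{A torus fibration on $\tilde X$}

Let $\tilde X\stackrel{\phi}{\to}Z\to\P^n$ be the Stein factorization of $\tilde\pi:\tilde X\to\P^n$, and let $G$ be the image of $\Gamma$ in $\mathrm{Aut}(Z)$. Then $Z/G=\P^n$, because $\pi$ has connected fibres. The generic fibre of $\phi$ is a connected unramified cover of a torus, so it is a torus, and the kernel of $\Gamma\to G$ acts on it by translations.

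We call a non-trivial element of $G$ a {\em reflection} if it fixes a divisor of $Z$ pointwise.

\begin{prp}
\label{classes}
The group $G$ is generated by reflections. Moreover, one of the following holds.
\begin{enumerate}
\item $\tilde X$ is a torus, and $Z$ is a quotient abelian variety.
\item $\tilde X=T\times Y$, and $\phi$ is induced by a map $f:Y\to Z$ whose generic fibre is a torus or a point.
\item $n\geq 2$, $\tilde X=T\times Y^n$, and $Z=(\P^1)^n$. The map $\phi$ is induced by a torus fibration $Y\to\P^1$ on each factor, and $\Gamma$ induces the full symmetric group $\fS_n$ on the factors.
\end{enumerate}
Here $Y$ is Calabi-Yau or irreducible holomorphic symplectic.
\end{prp}

\begin{prf}
Let $G'$ be the normal subgroup generated by reflections. The finite map $Z/G'\to\P^n$ is unramified in codimension one. By purity of the branch locus it is unramified, so it is an isomorphism and $G'=G$.

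Write $Y_0=T$ and $L=\tilde\pi^*\O(1)$. Since $Y_1,\ldots,Y_r$ are simply connected, $L=L_0\boxtimes\cdots\boxtimes L_r$. Each $L_i$ is a restriction of $L$, so it is globally generated. It is therefore the pull-back of an ample bundle under a map $\phi_i:Y_i\to Z_i$ with connected fibres onto a normal projective variety. By uniqueness of the Stein factorization, $Z=\prod Z_i$ and $\phi=\prod\phi_i$. The variety $Z_0$ is a quotient torus of $T$. As $\Gamma$ preserves $L$, it acts on $Z$ by product maps, permuting the $Z_i$ as it permutes the $Y_i$.

The generic fibre of $\phi_i$ is a direct factor of a torus. Its tangent bundle is thus trivial, and it is a torus or a point. In particular $\dim Z_i>0$ for $i\geq 1$.

Suppose the factors could be grouped into a $G$-stable decomposition $Z=Z'\times Z''$ with $0<\dim Z'<n$. Then $\P^n=Z/G$ would map onto $Z'/G$, which is impossible. So either $r=0$, or $Z_0$ is a point and $\Gamma$ permutes $Y_1,\ldots,Y_r$ transitively. This gives classes 1 and 2 when $r\leq 1$.

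If $r\geq 2$, some reflection takes a factor $Z_i$ to a different factor $Z_j$. Its fixed locus lies in the preimage of the graph of an isomorphism $Z_i\to Z_j$, which has codimension $\dim Z_i$. So the $Z_i$ are curves and $r=n$. These curves are rational, since $h^1(\O_{Y_i})=0$. By the same count of codimensions, a reflection induces either a transposition or the identity on the factors. A transitive subgroup of $\fS_n$ generated by transpositions is all of $\fS_n$.
\end{prf}

\begin{lem}
\label{nomult}
If $\pi$ has no multiple fibres in codimension one, then $G$ is trivial and $X$ is in class 2. Moreover $\dim Y>n$, and $f:Y\to\P^n$ has no multiple fibres in codimension one.
\end{lem}

\begin{prf}
If $G$ contains a reflection, the Galois cover $Z\to\P^n$ has ramification index $e>1$ over some prime divisor $D$. Then $e$ divides the multiplicity of every component of $\tilde\pi^*D$ dominating $D$. Since $\tilde X\to X$ is unramified, the same holds for $\pi^*D$, a contradiction.

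So $G$ is trivial and $Z=\P^n$, which excludes classes 1 and 3. As $Y$ is not rational, $\dim Y>n$. The maps $\pi$, $\tilde\pi$, and $f$ have the same multiplicities over each divisor.
\end{prf}

\begin{lem}
\label{gtwo}
If $X$ is in class 1, or in class 2 with $\dim Y=n$, then $g\geq 2$.
\end{lem}

\begin{prf}
In both cases $Z$ is not rational, so some $\gamma\in\Gamma$ induces a reflection. Over a generic point $z$ of its fixed divisor, $\phi$ is smooth with a torus as fibre. If $g=1$ then $\gamma$ acts freely on this elliptic curve, hence by a translation. It then multiplies the volume form by its determinant on $T_zZ$, which is not one. This is a contradiction.
\end{prf}

Several of our examples come from the next lemma. Its second statement is a variant of the theorem of Auslander and Kuranishi~\cite{ak}.

\begin{lem}
\label{construct}
Let $M$ be a projective manifold with trivial canonical bundle, and let $M\to Z$ be a surjective map to a normal projective variety, with generic fibre an abelian variety or a point. Suppose a finite group $G$ acts equivariantly, that the action on $Z$ is faithful with $Z/G\cong\P^n$, and that $G$ acts on the volume form by a character $\epsilon:G\to\{\pm1\}$.

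If $G$ acts freely on an abelian variety $T\neq 0$ with determinant $\epsilon$, then $(T\times M)/G\to\P^n$ is a fibration with the same holonomy as $M$. Such a $T$ always exists.
\end{lem}

\begin{prf}
The diagonal action is free and preserves the volume form. The generic fibre of the quotient is the product of $T$ and a fibre of $M\to Z$. This proves the first statement.

Fix an elliptic curve $E$. For each cyclic subgroup $C\subset G$ choose an injective homomorphism $e_C:C\to E$, and put
$$T_C=\{u:G\to E\mid u(cx)=u(x)+e_C(c)\mbox{ for all }c\in C,\ x\in G\}\cong E^{[G:C]}.$$
Let $G$ act by $(\gamma u)(x)=u(x\gamma)$. Evaluating at $x=1$ shows that $C$ acts freely on $T_C$. The linear part of the action is a permutation representation. Hence $G$ acts freely on $\prod_CT_C^2$ with trivial determinant. Multiply by one more copy of $E$, on which $G$ acts through $\epsilon$.
\end{prf}

\subsection{Direct image sheaves}

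We use the following results of Koll\'ar~\cite{kollar1,kollar2}. Local freeness and the vanishing statement are derived in this form in Section~2 of~\cite{kos}.

\begin{thm}[Koll\'ar]
\label{kollar}
Let $h:W\to U$ be a surjective projective morphism of smooth quasi-projective varieties, with connected fibres and relative dimension $g$. Suppose that $K_W$ is trivial.
\begin{enumerate}
\item The sheaves $R^ph_*\O_W$ are locally free, and $R^gh_*\O_W\cong K_U$.
\item If $U=\P^n$, the Leray spectral sequence of $\O_W$ degenerates at $E_2$.
\item If $U=\P^n$ and $N$ is a line bundle with $N^e\cong h^*\O(1)$ for some $e\geq 1$, then $\H^q(\P^n,R^ph_*N^k)$ vanishes when $k>0$ and $q>0$, and when $k<0$ and $q<n$.
\end{enumerate}
\end{thm}

For Lagrangian fibrations the conclusion of the next lemma is due to Matsushita~\cite{mat05}. The proof uses the familiar identification of vertical vector fields with $R^1h_*\O_W$ by means of a polarization.

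\begin{lem}
\label{exterior}
Let $h$ be as in Theorem~\ref{kollar}. Suppose that the generic fibre is an abelian variety and that there are no multiple fibres in codimension one. Then cup product gives isomorphisms
$$\Lambda^pR^1h_*\O_W\cong R^ph_*\O_W\qquad\mbox{for all }p.$$
\end{lem}

\begin{prf}
Both sides are locally free, so it suffices to work at the generic point of a prime divisor of $U$. Let $R$ be the strict henselization of the local ring there, and $K$ its fraction field. Then $W_R$ is regular, and its relative dualizing sheaf has a generator $\omega$. Put $H^p=\H^p(W_R,\O)$, a free $R$-module.

The generic fibre $W_K$ is a torsor under an abelian variety. A transversal slice to a component of multiplicity $e$ of the special fibre gives a point of $W_K$ of degree $e$, so $e$ kills the class of the torsor. These multiplicities have greatest common divisor one. So the torsor is trivial, and there is a section $s$. Since $W_R$ is regular, $s$ lies in the locus $W^{\mathrm{sm}}$ where $W_R$ is smooth over $R$. We use $s$ as origin to make $A=W_K$ an abelian variety, with addition $\mu$.

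Choose an ample line bundle $M$ on $A$. The scheme $W^{\mathrm{sm}}\times_RW_R$ is regular, so $\mu^*M$ extends to a line bundle on it. Regard this as a family of line bundles on $W_R$ parametrized by $W^{\mathrm{sm}}$. Its Kodaira-Spencer map along $s$ is an $R$-linear map
$$\kappa:s^*T_{W^{\mathrm{sm}}/R}\to H^1.$$
Over $K$ the family consists of the translates of $M$. Thus $\kappa(v)$ is, up to sign, the contraction of the invariant vector field $v$ with $c_1(M)\in\H^1(A,\Omega^1)$. If $v_1,\ldots,v_g$ is an $R$-basis of $s^*T_{W^{\mathrm{sm}}/R}$, it follows that
$$\mathrm{tr}\big(\kappa(v_1)\cup\cdots\cup\kappa(v_g)\cup\omega\big)=\pm\,\omega(v_1,\ldots,v_g)\,\frac{(M^g)}{g!}.$$
The right hand side is a unit of $R$, and the trace map is defined over $R$. Hence $\kappa(v_1)\cup\cdots\cup\kappa(v_g)$ generates the rank one module $H^g$, and $\Lambda^gH^1=H^g$.

For any $p$, cup product is an isomorphism over $K$, so $\Lambda^pH^1\subset H^p$ are lattices in the same vector space. An element of $H^p$ multiplies $\Lambda^{g-p}H^1$ into $H^g=\Lambda^gH^1$. The wedge pairing is perfect, so this element lies in $\Lambda^pH^1$.
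\end{prf}

\begin{lem}
\label{descend}
In the situation of Lemma~\ref{nomult}, suppose that $Y$ is projective or a K3 surface. Then $R^p\pi_*\O_X\cong R^p\tilde\pi_*\O_{\tilde X}$ and $\H^p(X,\O)\cong\H^p(\tilde X,\O)$ for all $p$.
\end{lem}

\begin{prf}
The sheaves $R^pf_*\O_Y$ are locally free. This follows from Theorem~\ref{kollar} if $Y$ is projective, and for an elliptic K3 surface they are $\O$ and $\O(-2)$. By the K\"unneth formula $R^p\tilde\pi_*\O_{\tilde X}$ is locally free too. The group $\Gamma$ acts on generic fibres by translations, so it acts trivially on this sheaf. The invariant subsheaf is $R^p\pi_*\O_X$. The second statement follows from the Leray spectral sequence.
\end{prf}

\section{$\tilde X$ a torus}

We first collect some facts about free actions. Let a finite group act on a complex torus $A$, and let $\fa$ be its representation on the Lie algebra of $A$. We write $\gamma\cdot x$ for the action. In expressions such as $\gamma u$ or $1-\gamma$, the letter $\gamma$ denotes the linear part, an endomorphism of $A$.

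For a subgroup $H$ put
$$A_H=A\Big/\sum_{\gamma\in H}(1-\gamma)A.$$
This torus has Lie algebra $\fa^H$. The normalizer of $H$ acts on it, and $H$ acts by translations. An element $\gamma$ has a fixed point on $A$ if and only if it acts trivially on $A_{\langle\gamma\rangle}$. In particular, an element without fixed points has $1$ as an eigenvalue.

We write $\mathbf 1$, $\sgn$, and $\std$ for the trivial, sign, and standard representations of a symmetric group, and $\fV\subset\fA_4$ for the Klein four-group. Put $c=(123)$ and $\tau=(12)$.

\begin{lem}
\label{free}
\begin{enumerate}
\item If $\fS_3$ acts freely on $A$, then $\fa$ contains both $\mathbf 1$ and $\sgn$.
\item If $\fA_4$ acts freely on $A$, then $c$ acts non-trivially on $A_{\fV}$.
\item If $\fA_5$ acts freely on $A$, then $\fa$ has non-trivial irreducible summands of two different dimensions.
\end{enumerate}
\end{lem}

\begin{prf}
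(1) If $\fa$ does not contain $\sgn$, then $\fS_3$ acts on $A_{\langle c\rangle}$ by translations. The commutator $c$ then acts trivially there, so it has a fixed point on $A$.

If $\fa$ does not contain $\mathbf 1$, then $\tau$ has linear part $-1$ on $A_{\langle c\rangle}$ and fixes a point there. So there is $y\in A$ with $u:=\tau\cdot y-y\in(1-c)A$. We have $\tau u=-u$ and $(1+c+c^2)u=0$. Therefore
$$\tau\cdot(y-cu)=y+u+c^2u=y-cu,$$
and $\tau$ has a fixed point.

(2) Otherwise $c$ preserves a coset of $A'=\ker(A\to A_{\fV})$. After inverting $2$, the lattice $\Lambda'$ of $A'$ is the direct sum of three eigenlattices for $\fV$, which $c$ permutes cyclically. Hence $\H^1(\langle c\rangle,A')\cong\H^2(\langle c\rangle,\Lambda')=0$, and $c$ has a fixed point on the coset.

(3) The group $\fA_5$ is perfect, so it acts trivially on $A_{\fA_5}$. Restricting to a fibre of $A\to A_{\fA_5}$, we may assume that $\fa$ has no trivial summand. The other irreducible representations have dimensions $3$, $3$, $4$, and $5$. On restriction to $\langle(123),(12)(45)\rangle\cong\fS_3$, those of dimension three do not contain $\mathbf 1$, and that of dimension five does not contain $\sgn$. On that of dimension four, a five-cycle does not have $1$ as an eigenvalue. So the summands cannot all have the same dimension.
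\end{prf}

We need two theorems of Auffarth and Lucchini Arteche. Let a finite group $F$ act faithfully and without translations on an abelian $n$-fold, with quotient $\P^n$.
\begin{itemize}
\item If $F$ is generated by elements with fixed points, then $F$ has a common fixed point (Theorem~1.1 of~\cite{ala2}).
\item If $F$ has a common fixed point and $n\geq 3$, then the action is either that of $\fS_{n+1}$ on $\{x\in E^{n+1}\mid\sum x_i=0\}$, or that of $C^n\rtimes\fS_n$ on $E^n$. Here $E$ is an elliptic curve, and $C$ is a non-trivial group of automorphisms of $E$ fixing the origin (Theorem~1.1 of~\cite{ala1}).
\end{itemize}

\begin{prp}
\label{flat}
If $\tilde X$ is a torus and $n\geq 3$, then $g\geq n+2$.
\end{prp}

\begin{prf}
An element of $\ker(\Gamma\to G)$ acts trivially on $Z$ and by translations on the generic fibre. Its linear part is unipotent and of finite order, hence trivial. By our choice of $\tilde X$, we have $\Gamma=G$.

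Let $G_t\subset G$ be the subgroup of translations of $Z$. By Proposition~\ref{classes}, the two theorems above apply to $F=G/G_t$ acting on $Z/G_t$. Let $z\in Z$ lie over a common fixed point. Its stabilizer maps isomorphically to $F$ and acts freely on the $g$-dimensional torus $A=\phi^{-1}(z)$. The determinants on $\fa$ and $T_zZ$ are inverse to each other.

Passing to a subgroup, we obtain a free action on $A$ of
$$F=\fS_{n+1}\qquad\mbox{or}\qquad F=\mu_\ell^n\rtimes\fS_n,\quad\ell\in\{2,3\}.$$
Transpositions have determinant $-1$ on $\fa$, and so does $(1,\ldots,1,-1)$ if $\ell=2$. The elements acting trivially on $\fa$ form an abelian normal subgroup. Suppose for a contradiction that $g\leq n+1$.

\medskip
{\em Case 1: $n=3$.} In each possible $F$, the element $c$ fails to commute with one of its conjugates. So $c$ acts non-trivially on $\fa$. By Lemma~\ref{free}(1) and $g\leq 4$, the restriction of $\fa$ to $\fS_3$ is $\std\oplus\sgn\oplus\mathbf 1$. Then $\tau$ has determinant one, a contradiction.

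\medskip
{\em Case 2: $n\geq 5$, or $n=4$ and $F=\fS_5$.} Now $F$ contains $\fS_k$ with $k=\max(n,5)$, and $g\leq k+1$. By Lemma~\ref{free}(3), the non-trivial part of $\fa|_{\fA_5}$ has dimension at least seven. This excludes $k=5$.

For $k\geq 6$, an irreducible representation of $\fS_k$ of dimension at most $k+1$ has dimension $1$ or $k-1$. For $k\geq 7$, those of dimension $k-1$ are $\std$ and $\std\otimes\sgn$ (see~\cite{rasala}). There is room in $\fa$ for only one summand of dimension $k-1$. For $k=6$ this is too small. For $k\geq 7$ the non-trivial part of $\fa|_{\fA_5}$ has dimension at most four, which is again too small.

\medskip
{\em Case 3: $n=4$ and $F=\mu_\ell^4\rtimes\fS_4$.} Let $\zeta$ generate $\mu_\ell$ and put $\rho=(1234)$. The normal closure of $\fV$ contains the non-commuting elements $(\zeta,\zeta^{-1},1,1)$ and $(13)(24)$. So $\fV$ acts non-trivially on $\fa$, and
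$$\fa|_{\fS_4}=\fu\oplus\fa^{\fV},\qquad \fu\in\{\std,\ \std\otimes\sgn\},\qquad\dim\fa^{\fV}\leq 2.$$
By Lemma~\ref{free}(1), $\fa^{\fV}$ is not irreducible of dimension two, so it is a sum of characters. By Lemma~\ref{free}(2), $c$ acts on $A_{\fV}$ as translation by a point $t$ of order three. Since $\tau t=-t$, one of the characters is $\sgn$. As $\det\fa|_{\fS_4}=\sgn$, three possibilities remain:
$$\std\oplus\sgn\oplus\sgn,\qquad(\std\otimes\sgn)\oplus\sgn,\qquad(\std\otimes\sgn)\oplus\sgn\oplus\mathbf 1.$$
In the first, $\rho$ does not have $1$ as an eigenvalue. The second contradicts Lemma~\ref{free}(1). So $g=5$ and the third holds.

Let $K\subset\mu_\ell^4$ be the subgroup defined by $x_1x_2x_3x_4=1$, and put $k=(\zeta,\zeta^{-1},\zeta,\zeta^{-1})\in K$. We have $K=[K,\fA_4]$. Indeed, in additive notation $\fA_4$ permutes the generators $e_i-e_j$ transitively, and $e_1-e_3=(e_1-e_2)+(e_2-e_3)$.

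The characters of $\mu_\ell^4$ occurring in $\fa$ form $\fS_4$-orbits. Since $g=5$, these orbits have size one or four. Suppose there is an orbit of size four. It restricts to $K$ as $x_1^a,\ldots,x_4^a$, with $a\not\equiv0\pmod\ell$. Hence $A_K=A_{\langle k\rangle}$ is an elliptic curve. Both $K$ and $\fA_4$ lie in $[F,F]$, so they act on this curve by translations. Then $K=[K,\fA_4]$ acts trivially on it, and $k$ has a fixed point on $A$, a contradiction.

So all orbits have size one. Then the linear action of $\mu_\ell^4$ commutes with $\fS_4$, and $K$ acts by translations. This embeds $K$ equivariantly in $A$. Since $K=[K,\fA_4]$, the image lies in the subtorus with Lie algebra $\fu$. The eigenvalues of $\rho$ on $\fu$ are $1$ and $\pm i$, so $(\rho-1)(\rho^2+1)$ kills this subtorus. But $\rho k=-k$. Thus $4k=0$ and $\ell=2$.

The element $r=(1,1,1,-1)$ now acts on $\fu$, $\sgn$, and $\mathbf 1$ by three signs whose product is $-1$. It commutes with $c$, so its linear part fixes $t$. The point $t=(\tau-1)t$ lies in the subtorus of $A_{\fV}$ corresponding to $\sgn$, so the second sign is $+$. If the signs were $(+,+,-)$, the group $\langle c,\tau r\rangle\cong\fS_3$ would contradict Lemma~\ref{free}(1). So the signs are $(-,+,+)$.

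It follows that the endomorphism $p=(1+r)(1+\tau)=(1+\tau)(1+r)$ of $A$ acts on $\fa$ as four times the projection to $\mathbf 1$. Thus $p\gamma=p$ for all $\gamma\in F$, and
$$\theta:F\to A,\qquad\theta(\gamma)=p(\gamma\cdot0)$$
is a homomorphism. Every involution $\gamma$ satisfies $(1+\gamma)(\gamma\cdot0)=0$, so $\theta(r)=\theta(\tau)=0$. The conjugates of $r$ and $\tau$ generate $F$, so $\theta=0$.

Finally put $x=r\rho$. Its eigenvalues on $\fu\oplus\sgn$ are $-1$, $\pm i$, and $-1$, so $1+x+x^2+x^3=p$. Hence $x^4\cdot0=\theta(x)=0$. But $x^4=(-1,-1,-1,-1)$ is not the identity of $F$. This contradicts freeness.
\end{prf}

\begin{exm}
Let $E$ be an elliptic curve and $M=Z=\{x\in E^{n+1}\mid\sum x_i=0\}$. The quotient by $\fS_{n+1}$ is the linear system $|(n+1)0|\cong\P^n$, and $\epsilon=\sgn$. Lemma~\ref{construct} gives fibrations with trivial holonomy for every $n$ and all large $g$.

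For $n\leq 2$ we can take $g=2$. Choose points $e_2,e_3\in E$ of orders two and three, and let $\fS_3$ act on $T=E\times E$ by
$$\tau\cdot(u,v)=(u+e_2,-v),\qquad c\cdot(u,v)=(u,v+e_3).$$
This action is free and has determinant $\sgn$. For $n=1$, restrict it to $\langle\tau\rangle$.
\end{exm}

\section{$\tilde X=T\times Y$, $Y$ a Calabi-Yau manifold}

Here the holonomy is $\SU(m)$, where $m=\dim Y$ satisfies $n\leq m\leq n+g$. We give two further upper bounds.

\begin{prp}
\label{split}
Let $Y$ be a Calabi-Yau $m$-fold and $f:Y\to\P^n$ a torus fibration with no multiple fibres in codimension one. Then
$$R^1f_*\O_Y\cong\O(-d_1)\oplus\cdots\oplus\O(-d_{m-n})$$
with $d_j\geq 1$ and $\sum d_j=n+1$. In particular $m\leq 2n+1$.
\end{prp}

\begin{prf}
For an elliptic K3 surface $R^1f_*\O_Y\cong\O(-2)$, so assume that $m\geq 3$. Then $Y$ is projective. Put $V=R^1f_*\O_Y$. By Lemma~\ref{exterior} and Theorem~\ref{kollar}(1), $\det V\cong\O(-n-1)$.

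For $q<n$ we have $\H^{q+1}(Y,\O)=0$, so $\H^q(\P^n,V)=0$ by Theorem~\ref{kollar}(2). Together with Theorem~\ref{kollar}(3), this shows that no twist of $V$ has intermediate cohomology. By Horrocks' criterion $V$ is a sum of line bundles. Their degrees are negative because $\H^0(\P^n,V)=0$.
\end{prf}

Over $\P^1$ we can allow multiple fibres, by passing to a weighted cone over the base.

\begin{prp}
\label{line}
If a Calabi-Yau manifold $Y$ has a torus fibration $f:Y\to\P^1$, then $\dim Y\leq 3$.
\end{prp}

\begin{prf}
Suppose that the fibre dimension is $g\geq 3$. Then $Y$ is projective. The multiplicity of a fibre means the greatest common divisor of the multiplicities of its components.

Suppose there were three multiple fibres, or two whose multiplicities are not coprime. Then there would be a non-trivial connected Galois cover $C\to\P^1$, branched only at these points, with ramification indices dividing the multiplicities (see~\cite{fox} for three points). The normalization of $Y\times_{\P^1}C$ would be a non-trivial connected unramified cover of $Y$, which is impossible. So we may write
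$$f^*(0)=aD_0,\qquad f^*(\infty)=bD_\infty,$$
where $a,b\geq 1$ are the multiplicities of these fibres, $\gcd(a,b)=1$, and no other fibre is multiple.

Choose integers $u$ and $v$ with $ub+va=1$, and put $N=\O(uD_0+vD_\infty)$. Then $N^b\cong\O(D_0)$, $N^a\cong\O(D_\infty)$, and $N^{ab}\cong f^*\O(1)$. Let $x\in\H^0(N^b)$ and $y\in\H^0(N^a)$ define $D_0$ and $D_\infty$, scaled so that $f=[x^a:y^b]$. They give a $\C^*$-equivariant map
$$h=(x,y):W=\mathrm{Spec}_Y\bigoplus_{k\in\mathbb Z}N^k\longrightarrow U=\C^2\setminus\{0\}.$$
Since $W$ is a $\C^*$-bundle over $Y$, it is smooth with trivial canonical bundle. It is finite over $Y\times_{\P^1}U$, so $h$ is projective.

On $\{xy\neq0\}$ the functions $x^a/y^b$ and $x^uy^v$ are coordinates, and in these coordinates $h$ is $f\times\mathrm{id}_{\C^*}$. The pull-backs of the two axes are the pull-backs of $D_0$ and $D_\infty$ to $W$, and each of their components dominates the corresponding axis. Thus $h$ has no multiple fibres in codimension one, and Lemma~\ref{exterior} applies.

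The maps $W\to Y$ and $U\to\P^1$ are affine, so
$$M_p:=\H^0(U,R^ph_*\O_W)=\bigoplus_{k\in\mathbb Z}\H^0(\P^1,R^pf_*N^k).$$
This is a finitely generated reflexive graded module over $\C[x,y]$, where $\deg x=b$ and $\deg y=a$. It is therefore free, and Lemma~\ref{exterior} gives $M_p\cong\Lambda^pM_1$ as graded modules. If $M_1$ has a homogeneous basis in degrees $d_1,\ldots,d_g$, then
$$P(t):=\sum_{p,k}(-1)^p\dim(M_p)_k\,t^k=\frac{(1-t^{d_1})\cdots(1-t^{d_g})}{(1-t^a)(1-t^b)}.$$
Since $g\geq 3$, this rational function vanishes at $t=1$.

We now compute $P(t)$ one degree at a time. For $k<0$ we have $(M_p)_k=0$ by Theorem~\ref{kollar}(3). The space $(M_p)_0$ is a quotient of $\H^p(Y,\O)$, which vanishes for $1\leq p\leq g$. So the constant term is $1$.

For $k>0$, Theorem~\ref{kollar}(3) gives $(M_p)_k=\H^p(Y,N^k)$, so the coefficient of $t^k$ is $\chi(N^k)$. The bundle $N$ is trivial on a generic fibre $A$ of $f$, whence
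$$\chi(N^{k+ab})-\chi(N^k)=\chi(\O_A)=0.$$
As $\chi(N^k)$ is a polynomial in $k$, it is constant. Therefore
$$P(t)=1+\chi(\O_Y)\frac{t}{1-t}.$$
This does not vanish at $t=1$, a contradiction.
\end{prf}

We next realize $\SU(m)$ for all $n\leq m\leq 2n+1$. The first example extends Schoen's fibre products~\cite{schoen} and the example in Section~7 of~\cite{sawon}. The second extends the example in Section~4 of~\cite{sawon}.

\begin{exm}
Let $n+1\leq m\leq 2n+1$, and write $n+1=d_1+\cdots+d_{m-n}$ with $d_j\geq 1$. Let $X$ be the fibre product over $\P^n$ of the Weierstrass fibrations
$$y^2z=x^3+a_jxz^2+b_jz^3,$$
where $a_j\in\H^0(\O(4d_j))$ and $b_j\in\H^0(\O(6d_j))$ are generic. Then $\pi:X\to\P^n$ is flat and has a section.

To see that $X$ is smooth, form the product one factor at a time. At each step we take a generic member of a linear system on a $\P^2$-bundle over a smooth variety. The base locus is the section $x=z=0$, along which the cubics are smooth, and Bertini's theorem applies elsewhere.

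The $j$th fibration has relative dualizing sheaf the pull-back of $\O(d_j)$, so $K_X$ is trivial. By the K\"unneth formula
$$R^p\pi_*\O_X\cong\bigoplus_{|I|=p}\O\Big(-\sum_{j\in I}d_j\Big).$$
A summand has no cohomology unless $I$ is empty or contains every index. So $h^p(\O_X)=0$ for $0<p<m$. By Lemmas~\ref{nomult} and~\ref{descend}, the same holds for $\tilde X=T\times Y$. Hence $T$ is a point and $Y$ is Calabi-Yau, and the holonomy is $\SU(m)$. This fibration has type $(n,m-n)$.
\end{exm}

\begin{exm}
Let $n\geq 2$, and let $Y$ be the double cover of $\P^n$ branched over a smooth hypersurface of degree $2n+2$. This is a Calabi-Yau $n$-fold, and the covering involution reverses the sign of its volume form. Apply Lemma~\ref{construct} with $M=Z=Y$, letting the involution act on $T=E\times E$ by $(u,v)\mapsto(u+e_2,-v)$. We obtain a fibration of type $(n,2)$ with holonomy $\SU(n)$.
\end{exm}

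\section{$\tilde X=T\times Y$, $Y$ an irreducible holomorphic symplectic manifold}

\begin{prp}
\label{symplectic}
Suppose $X$ is in class 2 and $Y$ is irreducible holomorphic symplectic of dimension $2k\geq 4$. Then $k=n$ and $g\geq n$.
\end{prp}

\begin{prf}
By Matsushita's theorem~\cite{mat99}, the base of $f:Y\to Z$ has dimension $k$ or $2k$. (This part of the theorem follows from the Fujiki relation, and holds for K\"ahler $Y$.) If $n=k$ then $g=n+\dim T\geq n$.

Suppose that $n=2k$. Then $f$ is bimeromorphic, so $Z$ is not rational and $G$ contains a reflection. As $Z$ is normal, $f$ is an isomorphism over a generic point of the fixed divisor. So there is a non-trivial automorphism $\gamma$ of $Y$, of finite order, which fixes a divisor pointwise. At a generic point of this divisor its eigenvalues are $1,\ldots,1,\zeta$ with $\zeta\neq1$.

If $\sigma$ is the symplectic form then $\gamma^*\sigma=\lambda\sigma$ for a constant $\lambda$. Since $2k\geq4$, the restriction of $\sigma$ to the fixed hyperplane is non-zero, so $\lambda=1$. Then $\gamma$ preserves $\sigma^k$, contradicting $\zeta\neq1$.
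\end{prf}

\begin{exm}
Let $S\to\P^1$ be an elliptic K3 surface with a section. The well-known fibration $\mathrm{Hilb}^nS\to\mathrm{Sym}^n\P^1\cong\P^n$ has type $(n,n)$ and holonomy $\Sp(n)$~\cite{beauville1}. It is flat by~\cite{mat00}, and the Hilbert scheme of the section of $S$ is a section.
\end{exm}

\section{$\tilde X=T\times Y^n$}

\begin{prp}
\label{product}
If $X$ is in class 3, its holonomy is $\SU(2)^n$ or $\SU(3)^n$. If moreover $g\leq n+1$, then $(n,g)=(2,3)$ and the holonomy is $\SU(2)\times\SU(2)$.
\end{prp}

\begin{prf}
The manifold $Y$ has a torus fibration over $\P^1$. By Matsushita's theorem it is not irreducible holomorphic symplectic of dimension at least four. By Proposition~\ref{line} it is a K3 surface or a Calabi-Yau three-fold. This proves the first statement.

Now let $g\leq n+1$. Since $g=\dim T+n(\dim Y-1)$ and $n\geq2$, we find that $Y$ is a K3 surface and $\dim T\leq 1$.

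Any finite order automorphism of $Y$ that acts trivially on $\P^1$ has a fixed point. Otherwise it would act by translations on the smooth fibres, and so preserve the two-form. Its holomorphic Lefschetz number would then be two, a contradiction.

Call $\gamma\in\Gamma$ a {\em swap} if it induces a reflection of $Z$ that transposes two factors. If these are the first two, then $\gamma$ acts on $Y^n$ by
$$(y_1,\ldots,y_n)\mapsto(\alpha y_2,\beta y_1,\gamma_3y_3,\ldots,\gamma_ny_n).$$
Its fixed locus on $Y^n$ is isomorphic to $\mathrm{Fix}(\alpha\beta)\times\prod_{i\geq3}\mathrm{Fix}(\gamma_i)$. The fixed locus on $(\P^1)^n$ has the same description and has dimension $n-1$. So $\alpha\beta$ and the $\gamma_i$ act trivially on $\P^1$. By the previous paragraph, $\gamma$ has a fixed point on $Y^n$. It therefore has none on $T$.

Swaps exist by Proposition~\ref{classes}. Hence $T$ is an elliptic curve, and every swap acts on it by a translation. The subgroup $\Gamma'$ generated by swaps surjects onto $\fS_n$, since $G$ is generated by reflections and the other reflections do not permute the factors.

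The commutator subgroup of $\Gamma'$ acts trivially on $T$, so it acts freely on $Y^n$. Its order therefore divides $\chi(\O_{Y^n})=2^n$. But it surjects onto $\fA_n$. So $n=2$ and $g=3$.
\end{prf}

\begin{exm}
The fibre products of Section~4, with base $\P^1$, give torus fibrations $Y\to\P^1$ with holonomy $\SU(2)$ and $\SU(3)$. Apply Lemma~\ref{construct} to $Y^n\to(\P^1)^n$, with $G=\fS_n$ and $\epsilon=\sgn^{\dim Y}$. This gives fibrations over $\P^n$ with holonomy $\SU(2)^n$ and $\SU(3)^n$.

If $n=2$ and $Y$ is a K3 surface then $\epsilon$ is trivial. We can then take $T$ to be an elliptic curve, on which $\fS_2$ acts by a translation. The result has type $(2,3)$ and holonomy $\SU(2)\times\SU(2)$.
\end{exm}

\section{Proofs of the theorems}

Recall that taking products with abelian varieties increases $g$ without changing the holonomy.

\medskip
\noindent{\bf Proof of Theorem~\ref{main1}} We go through the classes of Proposition~\ref{classes}. In class 1 the holonomy is trivial, $g\geq2$ by Lemma~\ref{gtwo}, and $n\leq2$ by Proposition~\ref{flat}. In class 2 with $Y$ Calabi-Yau, the holonomy is $\SU(m)$ with $n\leq m\leq n+g$, and $m=n$ forces $g\geq2$ by Lemma~\ref{gtwo}. The rest of class 2 is covered by Proposition~\ref{symplectic}, and class 3 by Proposition~\ref{product}. Since $n+g\leq2n+1$, the examples of Sections~3 to~6 realize every listed group.\hfill$\Box$

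\medskip
\noindent{\bf Proof of Theorem~\ref{main2}} The list follows from Propositions~\ref{classes}, \ref{symplectic}, and~\ref{product}, and existence from the same examples. If $n=1$ and $X$ is in class 2, then $Z\cong\P^1$ because $h^1(\O_Y)=0$. Proposition~\ref{line} then excludes $\SU(m)$ with $m>3$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{main3}} By Lemma~\ref{nomult}, $\tilde X=T\times Y$ with $\dim Y>n$, and $f:Y\to\P^n$ has no multiple fibres in codimension one. Propositions~\ref{split} and~\ref{symplectic} give the list. If $Y$ is Calabi-Yau, Lemma~\ref{descend} gives
$$R^1\pi_*\O_X\cong\O^{\oplus\dim T}\oplus R^1f_*\O_Y,$$
which has the stated form by Proposition~\ref{split}. The fibre products of Section~4 and the Hilbert schemes of Section~5, multiplied by abelian varieties, realize every case. They are flat and have sections.\hfill$\Box$

\end{document}
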